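\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\CO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
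\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Steinitz classes and unipotent characters]
{Steinitz classes and integrality of unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical question asks whether every complex representation of a finite
group of exponent $n$ can be written over $\Z[\zeta_n]$. We give a positive
answer for the unipotent representations of the finite reductive groups of
simple type, except for four principal series representations of $E_8(q)$.
The main case is that of the cuspidal unipotent representations of $E_7(q)$,
whose character fields $\Q(\sqrt{-q})$ have unbounded class numbers. We show
that they can be written over $\Z[\zeta_{4p}]$, where $p$ is the defining
characteristic, and over the ring of integers of the character field if
$q\equiv 3 \bmod 4$. The question for arbitrary characters remains open.
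\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q$ is a power of a prime $p$ and $\zeta_m$ is a primitive
complex $m$-th root of unity. We are concerned with the descent of
representations of finite groups from number fields to their rings of
integers.

\begin{defi}
A character $\chi$ of degree $d$ of a finite group $G$ \emph{can be written
over} a subring $R$ of $\mathbb C$ if it is afforded by a homomorphism
$G\to\GL_d(R)$.
\end{defi}

By Brauer's theorem, the characters of a group of exponent $n$ can be written
over $\Q(\zeta_n)$. The integral analogue is an old problem.

\begin{que}\label{que}
Can every character of a finite group of exponent $n$ be written over
$\Z[\zeta_n]$?
\end{que}

A representation over a number field always preserves a lattice, but there
need not be a free one; see Serre's letters \cite{Se}. Cliff, Ritter and
Weiss \cite{CRW} gave a positive answer to Question \ref{que} for solvable
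groups, and Knapp and Schmid \cite{KS} reduced it to quasisimple groups. The
groups $\mathrm{SL}_2(q)$ were studied by Riese \cite{Ri}.

For unipotent characters of finite reductive groups, descent to number fields
is well understood by work of Ohmori \cite{Oh}, Lusztig \cite{Lu02} and Geck
\cite{Ge03,Ge04,Ge05}. Most of the fields which occur have class number one.
Among the cuspidal unipotent characters the exceptions are the characters
$E_7[\pm\xi]$ of $E_7(q)$, with character field $\Q(\sqrt{-q})$ and degree
\[
\tfrac12\,q^{11}\Phi_1^7\Phi_3^3\Phi_4^2\Phi_5\Phi_7\Phi_8\Phi_9\Phi_{12},
\]
where $\Phi_m$ is the $m$-th cyclotomic polynomial evaluated at $q$. They are
a natural test for Question \ref{que}: the class numbers are unbounded, the
characters are not real, and there is essentially no choice of lattice away
from $p$ (see Remark \ref{rem:irred}). Our main result is that the
obstruction vanishes. We take $E_7(q)$ to be of adjoint type.

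\begin{thm}\label{thm:E7}
Let $\chi$ be one of the characters $E_7[\pm\xi]$ of $E_7(q)$, or one of the
four characters of $E_8(q)$ in the Harish-Chandra series above them.
\begin{enumerate}[\rm (a)]
\item The character $\chi$ can be written over $\Z[\zeta_{4p}]$.
\item If $q\equiv 3\bmod 4$, then $\chi$ can be written over
$\Z[\frac{1+\sqrt{-p}}2]$.
\end{enumerate}
\end{thm}

Two further families of unipotent characters need an argument: those with a
nontrivial quaternion algebra, and those with field $\Q(\sqrt q)$. With the
notation of \cite[\S13.9]{Ca} we obtain the following.

\begin{thm}\label{thm:unip}
Let $\bG$ be a simple algebraic group defined over $\Fq$, let $G=\bG(\Fq)$
and let $n$ be the exponent of $G$. Every unipotent character of $G$ can be
written over $\Z[\zeta_n]$, except possibly the four characters
$\phi_{4096,b}$ of $E_8(q)$ when $q$ is not a square.
\end{thm}

\begin{cor}
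With $G$ as in Theorem \ref{thm:unip}, Question \ref{que} has a positive
answer for every cuspidal unipotent character of $G$, and for every unipotent
character if $\bG$ is not of type $E_8$ or if $q$ is a square.
\end{cor}

These results fall short of a complete answer to Question \ref{que}. We make
no claim about the four excepted characters or about non-unipotent
characters.

\begin{rem}
The proof of Theorem \ref{thm:E7} assembles the Steinitz classes of the
eigenspaces of $p$-elements into a class function with values in a finite
module, and then applies a vanishing theorem for cuspidal functions with
arbitrary $\Z[1/p,\zeta_p]$-coefficients (Theorem \ref{thm:vanish}). The
deformation of cocharacters used in the latter is adapted from DeBacker's
descent and recovery argument \cite{De}, and from the work of Gomez,
Gourevitch and Sahi \cite{GGS} and of Gourevitch, Gustafsson, Kleinschmidt,
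Persson and Sahi \cite{GGKPS} on degenerate Whittaker models. The
multiplicity one property of $E_7[\pm\xi]$ which we need was used by Geck
\cite{Ge05} to study Schur indices.
\end{rem}

Section \ref{sec:st} introduces the class function attached to a lattice, and
Section \ref{sec:descent} gives two arithmetic descent results. The vanishing
theorem is the subject of Section \ref{sec:cusp}. We prove Theorem
\ref{thm:E7} in Section \ref{sec:E7} and Theorem \ref{thm:unip} in Section
\ref{sec:rest}.

\begin{Notation}
For a number field $K$ we write $\CO_K$ for the ring of integers and $\Cl(K)$
for the class group, written additively. If $L$ is a finitely generated
projective module over a Dedekind domain $R$, then $\st(L)\in\Pic(R)$ is the
class of its top exterior power. Thus $L$ is free if and only if $\st(L)=0$,
and $\st(\fa L)=\st(L)+\rk(L)[\fa]$. In particular, a character of degree $d$
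can be written over $\CO_K$ as soon as it is afforded by an $\CO_KG$-lattice
$L$ with $\st(L)\in d\Cl(K)$. For a linear character $\varphi$ of a finite
group $Q$ we set $e_\varphi=|Q|^{-1}\sum_{u\in Q}\varphi(u)^{-1}u$, and we
write $e_Q$ if $\varphi$ is trivial.
\end{Notation}

\section{On Steinitz classes}\label{sec:st}

Let $G$ be a finite group and let $p^a>1$ be a multiple of the exponent of a
Sylow $p$-subgroup. Let $K$ be a number field containing
$\Lambda=\Z[1/p,\zeta_{p^a}]$, and set
\[
R=\CO_K[1/p],\qquad A=\Pic(R)[1/p],\qquad M=\Lambda\otimes_\Z A .
\]
The map $A\to M$, $c\mapsto 1\otimes c$, is injective. In this section
Steinitz classes are taken in $A$. For an $RG$-lattice $L$ and a $p$-element
$u$ of $G$, the module $L$ is the direct sum of the eigenspaces $L_{u,\zeta}$
of $u$, where $\zeta^{p^a}=1$. We set
\[
s_L(u)=\sum_\zeta \zeta\otimes\st(L_{u,\zeta})\in M .
\]
This is a class function on the set of $p$-elements of $G$.

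\begin{lem}\label{lem:s}
Let $Q$ be a $p$-subgroup of $G$.
\begin{enumerate}[\rm (a)]
\item For a linear character $\varphi$ of $Q$ we have
$|Q|^{-1}\sum_{u\in Q}\varphi(u)^{-1}s_L(u)=1\otimes\st(e_\varphi L)$.
\item For a normal subgroup $U$ of $Q$ and $v\in Q$ we have
$|U|^{-1}\sum_{u\in U}s_L(vu)=s_{L^U}(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $C$ is a cyclic $p$-subgroup of $G$, if $\varphi\in\Irr(C)$, and if $X$ is
an $RD$-lattice for a subgroup $D$ of $C$, then
\begin{equation}\label{eq:frob}
e_\varphi\Ind_D^C(X)\cong e_{\varphi|_D}X .
\end{equation}
Every $\rho\in\Irr(Q)$ is monomial, hence afforded by a lattice $S_\rho$
induced from an $R$-free lattice of rank one. By Mackey's formula and
\eqref{eq:frob}, all eigenspaces of elements of $Q$ on $S_\rho$ are free.
Since $|Q|$ is invertible in $R$, Fourier inversion gives
$RQ\cong\prod_\rho\End_R(S_\rho)$. Hence $L\cong\bigoplus_\rho
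S_\rho\otimes_R N_\rho$ for some projective $R$-modules $N_\rho$, and so
$s_L(u)=\sum_\rho\rho(u)\otimes\st(N_\rho)$ for $u\in Q$. Statement (a)
follows from the orthogonality relations. Statement (b) follows because
$\rho(ve_U)$ equals $\rho(v)$ if $U\leq\ker(\rho)$, and is zero otherwise.
\end{proof}

\begin{defi}
An $RG$-lattice $L$ is \emph{balanced with slope} $c\in A$ if
$\st(e_\varphi L)=\rk(e_\varphi L)\,c$ for every linear character $\varphi$
of every $p$-subgroup of $G$.
\end{defi}

\begin{lem}\label{lem:bal}
Let $c\in A$.
\begin{enumerate}[\rm (a)]
\item A lattice $L$ with character $\chi$ is balanced with slope $c$ if and
only if $s_L(u)=\chi(u)\otimes c$ for all $p$-elements $u$.
\item Inflation and induction preserve the property of being balanced with
slope $c$. The kernel of a surjective homomorphism between two lattices with
this property again has it.
\end{enumerate}
\end{lem}

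\begin{proof}
In (a), one implication follows from the definition applied to cyclic
subgroups, and the other from Lemma \ref{lem:s}(a). In particular it suffices
to test the definition on cyclic subgroups. Statement (b) then follows from
Mackey's formula, \eqref{eq:frob} and the additivity of $\st$.
\end{proof}

\section{Descent to cyclotomic integers}\label{sec:descent}

The previous section ignores both the primes above $p$ and the $p$-torsion of
the class group. We now deal with these. Let $p$ be odd, and set
$K_0=\Q(\zeta_p)$ if $p\equiv3\bmod4$ and $K_0=\Q(\zeta_{4p})$ if
$p\equiv1\bmod4$. Set $R_0=\CO_{K_0}[1/p]$, and let $Z$ be the kernel of the
surjection $\Cl(K_0)\to\Pic(R_0)$. If $p\equiv3\bmod4$, then $Z=0$. Otherwise
the $(p-1)$-th power of each prime above $p$ is generated by a Gaussian
prime. In both cases
\begin{equation}\label{eq:Z}
(p-1)Z=0 .
\end{equation}

\begin{pro}\label{pro:nonsquare}
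Let $E=\Q(\sqrt{-p})$, and use the notation of Section \ref{sec:st} with
$K=E(\zeta_{p^a})$. Let $\chi$ be the character of an $\CO_EG$-lattice $N$ of
rank $d$. Suppose that $(p-1)^2$ divides $d$, that $N^P=0$ for a Sylow
$p$-subgroup $P$ of $G$, and that $R\otimes N$ is balanced with a
$\Gal(K/E)$-invariant slope $c$. Then $\chi$ can be written over $\CO_{K_0}$.
If $p\equiv3\bmod4$, then $\chi$ can be written over $\CO_E$.
\end{pro}

\begin{proof}
We have $K_0=E(\zeta_p)$. The group $\Gamma=\Gal(K_0/E)$ is cyclic, of order
$r$ dividing $p-1$. Set $R_E=\CO_E[1/p]$. The prime of $E$ above $p$ is
principal, so $\Pic(R_E)=\Cl(E)$. By Dirichlet's class number formula this
group has order less than $p$. The ring $R_0=R_E[\zeta_p]$ is free over
$R_E$.

The element $c_0=p^{1-a}\Nm_{K/K_0}(c)$ of $\Pic(R_0)[1/p]$ is
$\Gamma$-invariant. Taking norms shows that for every linear character
$\varphi$ of order $p$ of a $p$-subgroup, the class of
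$e_\varphi(R_0\otimes N)$ in $\Pic(R_0)[1/p]$ is its rank times $c_0$.

Choose a chief series $1=P_0<P_1<\dots<P_t=P$. Since $N^P=0$, the module
$R_E\otimes N$ is the direct sum of the images of the idempotents
$e_{P_{i-1}}-e_{P_i}$. The $i$-th summand is a module over the quotient of
$R_E[P_i/P_{i-1}]$ by the sum of the group elements. That quotient is a
product of one or two copies of $R_0$, the projections being given by
characters $\varphi$ of $P_i$ of order $p$. The corresponding components of
the summand are isomorphic to $e_\varphi(R_0\otimes N)$. Thus $R_E\otimes N$
is the restriction to $R_E$ of a projective $R_0$-module of rank $d/r$ and
class $(d/r)c_0$. It follows that
\[
\st(N)=(d/r)\Nm_{K_0/E}(c_0)\qquad\text{in }\Cl(E)[1/p]=\Cl(E).
\]
Lift $c_0$ to an element $\tilde c$ of $\Cl(K_0)$ of order prime to $p$. Then
$\sigma\tilde c-\tilde c\in Z$ for $\sigma\in\Gamma$. As $p-1$ divides $d/r$,
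we see from \eqref{eq:Z} that
\[
\st(\CO_{K_0}\otimes N)=(d/r)\sum_{\sigma\in\Gamma}\sigma\tilde c=d\,\tilde c .
\]
This proves the first statement.

Suppose that $p\equiv3\bmod4$. Then $\tilde c$ is $\Gamma$-invariant, and it
suffices to show that $\Cl(E)\to\Cl(K_0)^\Gamma$ is bijective. At most one
place ramifies in $K_0/E$, so the ambiguous class number formula
\cite[Chapter 13, \S4]{La} gives $|\Cl(K_0)^\Gamma|\leq|\Cl(E)|$. To prove
injectivity, suppose that $\fa\CO_{K_0}=(x)$, and set $y=x/\bar x$. For
$\sigma\in\Gamma$, the element $\sigma(y)/y$ is a unit all of whose
conjugates have absolute value one, hence a root of unity. Thus $y^{2p}$ lies
in $E$ and generates $(\fa/\bar\fa)^{2p}$, so that $4p[\fa]=0$. By genus
theory $|\Cl(E)|$ is odd. Since it is also prime to $p$, we get $[\fa]=0$.
\end{proof}

We will use the following form of Eichler's theorem \cite[\S\S34--35]{Re}.
Let $E$ be $\Q$ or $\Q(i)$, and let $\Delta$ be a maximal order in a central
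division algebra over $E$. Then every $\Delta$-lattice is free, except
possibly in rank one when $E=\Q$. With the same exception, every maximal
order in a matrix ring over the division algebra is conjugate to the matrix
ring over $\Delta$.

\begin{pro}\label{pro:square}
Suppose that $p\equiv1\bmod4$. Let $\chi\in\Irr(G)$ have character field
$E=\Q(i)$ and degree $d$ divisible by $(p-1)^2$. Suppose that its local Schur
indices are trivial at all primes different from $p$. Then $\chi$ can be
written over $\Z[\zeta_{4p}]$.
\end{pro}

\begin{proof}
Let $M_{d/m}(D)$ be the simple factor of $EG$ belonging to $\chi$, where $D$
is a division algebra of index $m$. By \cite{BS}, $E$ contains $\zeta_m$, so
$m$ divides $4$. There are two primes of $E$ above $p$. Hence the Brauer
classes which are killed by $4$ and unramified outside $p$ form a cyclic
group of order $4$.

Let $\sigma$ generate $\Gal(K_0/E)$. The cyclic algebra $(K_0/E,\sigma,i)$ is
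unramified outside $p$. It has local index $4$ above $p$, because a unit of
$\Z_p$ is a norm from $\Q_p(\zeta_p)$ only if it is $1$ modulo $p$. Therefore
$D$ is Brauer equivalent to $(K_0/E,\sigma,i^j)$ for some $j$. In particular
$K_0\otimes_ED\cong M_m(K_0)$.

Let $\Delta$ be a maximal order in $D$, and let $Y$ be a $\Delta$-stable
$\CO_{K_0}$-lattice in $K_0^m$. By Eichler's theorem we may assume that $G$
maps into $\GL_{d/m}(\Delta)$, so that $L=Y^{d/m}$ affords $\chi$.

The crossed product $B=(R_0/\CO_E[1/p],\sigma,i^j)$ is an Azumaya algebra,
hence a maximal order. Thus $B\cong M_{(p-1)/m}(\Delta[1/p])$. On the other
hand $R_0\otimes B\cong M_{p-1}(R_0)$, because $B$ is free over $R_0$. By
Morita theory, the $R_0\otimes B$-module $Y[1/p]^{(p-1)/m}$ is a direct sum
of $p-1$ copies of one ideal of $R_0$. This shows that
$\frac{p-1}m\st(Y)\in(p-1)\Cl(K_0)+Z$. Multiplying by $d/(p-1)$ and using
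\eqref{eq:Z} gives $\st(L)\in d\Cl(K_0)$.
\end{proof}

\section{On cuspidal functions}\label{sec:cusp}

In this section $\bG$ is a split simple group of adjoint type over $\Fq$, and
$p$ is very good for $\bG$. Set $G=\bG(\Fq)$ and let $\g$ be the set of
$\Fq$-points of the Lie algebra. Fix a nondegenerate invariant symmetric
bilinear form $\kappa$ on $\g$ and a nontrivial additive character $\psi$ of
$\Fq$. For $e\in\g$ we write $\delta(e)$ for the dimension of the
$\bG$-orbit of $e$.

By a \emph{coweight} we mean a rational multiple of a cocharacter of $\bG$
defined over $\Fq$. A coweight $\nu$ defines a grading
$\g=\bigoplus_{r\in\Q}\g(\nu,r)$, and $\g(\nu,\geq r)$ and $\g(\nu,>r)$ have
the obvious meaning. Two commuting coweights lie in a common split maximal
torus, and can therefore be added.

We use the following facts about a nonzero nilpotent $e\in\g$; see
\cite[\S\S2, 5]{Ja} and \cite{Mc}. The tangent space to the orbit at $e$ is
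spanned by $[\g,e]$. Every maximal torus of the stabiliser of the line
through $e$ has a unique cocharacter associated to $e$. Associated
cocharacters defined over $\Fq$ exist, and they are conjugate under $C_G(e)$.
If $\lambda$ is one of them, then $e\in\g(\lambda,2)$, the set
$e+\g(\lambda,>2)$ lies in one $G$-orbit, and the centraliser of $\lambda$ in
$C_\bG(e)$ is a Levi factor of $C_\bG(e)$. The cocharacter associated to $0$
is taken to be trivial.

Let $M$ be any $\Z[1/p,\zeta_p]$-module, and let $f$ be a $G$-invariant
function from the set of nilpotent elements of $\g$ to $M$.

\begin{defi}
The function $f$ is \emph{cuspidal} if $\sum_{z\in\g(\mu,>0)}f(y+z)=0$ for
all coweights $\mu\neq0$ and all nilpotent $y\in\g(\mu,0)$. A \emph{pair}
$(\nu,e)$ consists of a coweight $\nu$ and an element $e\in\g(\nu,-1)$. It is
\emph{neutral} if $-2\nu$ is a cocharacter associated to $e$. For any pair we
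set
\[
W_f(\nu,e)=|\g(\nu,\geq1)|^{-1}\sum_{z\in\g(\nu,\geq1)}\psi(\kappa(e,z))f(z).
\]
\end{defi}

\begin{lem}\label{lem:move}
Let $(\nu,e)$ be a pair and let $\mu$ be a coweight which commutes with $\nu$
and satisfies $e\in\g(\mu,0)$. Set $V=\g(\nu,-1)\cap\g(\mu,>0)$. Choose a
split maximal torus containing $\nu$ and $\mu$, and let $U$ be the
$p$-subgroup of $G$ generated by the root subgroups for the roots $\alpha$
with $\langle\alpha,\nu\rangle=0$ and $\langle\alpha,\mu\rangle>0$.
\begin{enumerate}[\rm (a)]
\item For all small rational $\epsilon>0$ we have
$W_f(\nu+\epsilon\mu,e)=\sum_{y\in V}W_f(\nu,e+y)$.
\item For $y\in V$, either $e+y$ lies in the $U$-orbit of $e$, or
$\delta(e+y)>\delta(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\epsilon$, the space $\g(\nu+\epsilon\mu,\geq1)$ is the sum of
$\g(\nu,>1)$ and $\g(\nu,1)\cap\g(\mu,\geq0)$. This is the annihilator of $V$
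in $\g(\nu,\geq1)$, so (a) follows from the orthogonality of additive
characters.

Set $\mathfrak u=\g(\nu,0)\cap\g(\mu,>0)$. Comparing degrees gives
$[\g,e]\cap V=[\mathfrak u,e]$. Let $V'$ be a $\mu$-graded complement of this
space in $V$. A root element $x_\alpha(t)\in U$ with
$\langle\alpha,\mu\rangle=j$ changes any element of $e+V$ by $t[X_\alpha,e]$
modulo $\g(\mu,>j)$, where $X_\alpha$ is the root vector. Correcting one
degree at a time, we see that every element of $e+V$ is $U$-conjugate to an
element of $e+V'$. So it suffices to prove that $\delta(e+y)>\delta(e)$ for
$0\neq y\in V'$.

The orbit of $e+y$ under $\mu$ is a curve with limit $e$. If
$\delta(e+y)\leq\delta(e)$, then this curve lies in the $\bG$-orbit of $e$.
The intersection of that orbit with the affine space
$e+\overline{\mathbb F}_q\otimes V'$ then has positive dimension at $e$. But
its tangent space at $e$ is zero, since $[\g,e]\cap V'=0$. This contradiction
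proves (b).
\end{proof}

\begin{thm}\label{thm:vanish}
Let $b$ be an integer such that $C_\bG(e)^\circ$ is not solvable for any
nilpotent $e\in\g$ with $\delta(e)<b$. Suppose that $f$ is cuspidal and that
$W_f(\nu,e)=0$ for all neutral pairs with $\delta(e)\geq b$. Then $f=0$.
\end{thm}

\begin{proof}
We first prove that $W_f(\nu,e)=0$ for all pairs, by descending induction on
$\delta(e)$. Let $\mu$ and $U$ be as in Lemma \ref{lem:move}. Since $U$
centralises $\nu$, that lemma and the induction hypothesis give
\[
W_f(\nu+\epsilon\mu,e)=|U\cdot e|\;W_f(\nu,e)
\]
for small $\epsilon>0$. Here $|U\cdot e|$ is a power of $p$, so it is
invertible on $M$. The same holds with $-\mu$ in place of $\mu$, and at every
point of the line $\nu+\Q\mu$. The function $t\mapsto W_f(\nu+t\mu,e)$ is
constant on each of the intervals cut out by a finite set of rational
numbers. Hence
\begin{equation}\label{eq:line}
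\text{$W_f(\nu+t\mu,e)$ vanishes for all $t\in\Q$ if it vanishes for one.}
\end{equation}

There is a cocharacter $\lambda$ which is associated to $e$, defined over
$\Fq$, and commutes with $\nu$. This is clear if $e=0$. Otherwise the image
of $\nu$ stabilises the line through $e$, so it lies in a maximal torus of
the stabiliser which is defined over $\Fq$. We take the unique associated
cocharacter of that torus. Applying \eqref{eq:line} with $\mu=\nu+\lambda/2$,
we may assume that $(\nu,e)$ is neutral.

If $\delta(e)\geq b$ we are done by hypothesis. Otherwise the connected
centraliser of $e$ and $\nu$ is a reductive group over $\Fq$ which is not a
torus. Being quasi-split, it has a cocharacter $\mu\neq0$ defined over $\Fq$.
For large $t$ we have
\[
\g(\nu+t\mu,\geq1)=\g(\mu,>0)\oplus\bigl(\g(\mu,0)\cap\g(\nu,\geq1)\bigr),
\]
and $e$ is orthogonal to $\g(\mu,>0)$. Since $f$ is cuspidal,
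$W_f(\nu+t\mu,e)=0$. By \eqref{eq:line} this completes the induction.

Now let $x\in\g$ be nilpotent, with associated cocharacter $\lambda$ defined
over $\Fq$, and set $\nu=\lambda/2$. Fourier inversion in the variable
$e\in\g(\nu,-1)$ gives $\sum_{z\in\g(\nu,>1)}f(x+z)=0$. All terms equal
$f(x)$ and their number is a power of $p$, so $f(x)=0$.
\end{proof}

\section{On the groups of type $E_7$ and $E_8$}\label{sec:E7}

We keep the notation of Section \ref{sec:cusp}, with $\bG$ of type $E_7$ or
$E_8$. Let $\chi_0$ be one of the characters $E_7[\pm\xi]$. Let $P$ be a
parabolic subgroup of $E_8(q)$ of type $E_7$, with unipotent radical $U_P$.
Then $E_7(q)$ is a quotient of $P$, and we inflate $\chi_0$ to $P$. By
\cite[\S13.9]{Ca} we have $\Ind_P^{E_8(q)}(\chi_0)=\chi_++\chi_-$, with
irreducible $\chi_\pm$ of degrees
\[
\chi_+(1)=\Phi_3\Phi_4^2\Phi_5\Phi_8\Phi_{12}\Phi_{15}\Phi_{20}\Phi_{24}\,
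\chi_0(1),\qquad \chi_-(1)=q^{15}\chi_+(1).
\]
The Harish-Chandra restriction of $\chi_\pm$ along $P$ is $\chi_0$. Along any
proper parabolic subgroup which is not conjugate to $P$ it is zero.

The character field of $\chi_0$ is $E=\Q(\sqrt{-q})$ by \cite{Ge03}. For
every prime $\ell\neq p$, the character $\chi_0$ is afforded by an eigenspace
of the Frobenius map on the $\ell$-adic cohomology of the Coxeter variety,
with eigenvalue $\pm\sqrt{-q^7}$; see \cite{Lu76}. Hence its local Schur
indices are trivial away from $p$. Since $\chi_\pm$ have different degrees
and multiplicity one in the induced character, they have the same field and
the same local Schur indices as $\chi_0$. The local invariants of a central
simple algebra sum to zero. Therefore
\begin{equation}\label{eq:split}
\text{$\chi_0$ and $\chi_\pm$ can be written over $E$ if $E$ has only one
prime above $p$.}
\end{equation}

Suppose that $p\geq7$. We need the following results on Kawanaka's
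generalised Gelfand--Graev characters. They are due to Lusztig \cite{Lu92}
for large $p$, and to Taylor \cite{Ta} in the present generality.

There is a $\bG$-equivariant isomorphism $\beta$ over $\Fq$, from the
unipotent variety to the nilpotent cone, with the following properties. For
each neutral pair $(\nu,e)$, the set $\beta^{-1}(\g(\nu,\geq1))$ is a
$p$-subgroup of $G$, the function $\varphi_e(u)=\psi(-\kappa(e,\beta(u)))$ is
a linear character of it, and the character of $G$ induced by $\varphi_e$ is
a power of $p$ times the generalised Gelfand--Graev character $\Gamma_e$.

Let $\chi$ be a unipotent character whose degree polynomial has leading term
$q^h/n_\chi$. Then there is a nilpotent $\bG$-orbit $C_\chi$ of dimension
$2h$, the wave front set of $\chi$, such that
$\langle\chi,\Gamma_e\rangle=0$ whenever $\delta(e)\geq2h$ and
$e\notin C_\chi$. If moreover the component groups of the centralisers on
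$C_\chi$ have order two, then the multiplicities
$\langle\chi,\Gamma_e\rangle$ for the two $G$-orbits in $C_\chi\cap\g$ add up
to $2/n_\chi$.

For $\chi_0$ we have $h=52$ and $n_\chi=2$, and for $\chi_+$ we have $h=94$.
The tables in \cite[\S13.1]{Ca} now give the following.

\begin{enumerate}[(A)]
\item In type $E_7$, the only orbit of dimension $104$ is $A_4+A_1$, with
component group of order two. Among the $G$-orbits with $\delta(e)\geq104$
there is therefore exactly one with $\langle\chi_0,\Gamma_e\rangle\neq0$, and
there the multiplicity is one. If $\delta(e)<104$, then $C_\bG(e)^\circ$ is
not solvable.
\item In type $E_8$, we have $\langle\chi_+,\Gamma_e\rangle=0$ if
$\delta(e)\geq189$. If $\delta(e)<189$, then $C_\bG(e)^\circ$ is not
solvable.
\end{enumerate}

\begin{pro}\label{pro:balanced}
Suppose that $p\geq7$ and that $q$ is not a square. Use the notation of
Section \ref{sec:st} with $K=E(\zeta_{p^a})$, where $p^a$ is the exponent of
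a Sylow $p$-subgroup of $E_8(q)$.
\begin{enumerate}[\rm (a)]
\item For every $\CO_E$-lattice $N$ affording $\chi_0$, the lattice
$R\otimes N$ is balanced with a $\Gal(K/E)$-invariant slope.
\item Each of $\chi_+$ and $\chi_-$ is afforded by an $\CO_E$-lattice with
the same property.
\end{enumerate}
\end{pro}

\begin{proof}
Let $L$ be an $RG$-lattice with character $\chi$, and let $c\in A$. Define an
invariant function $f$ with values in $M=\Lambda\otimes A$ by
\[
f(\beta(u))=s_L(u)-\chi(u)\otimes c .
\]
By Lemma \ref{lem:bal}, $L$ is balanced with slope $c$ if and only if $f=0$.
For a neutral pair, Lemma \ref{lem:s}(a) gives
\begin{equation}\label{eq:W}
W_f(\nu,e)=1\otimes\bigl(\st(e_{\varphi_e}L)-\rk(e_{\varphi_e}L)\,c\bigr).
\end{equation}
Let $\mu\neq0$ be a coweight, let $U_\mu$ be the unipotent radical of the
corresponding parabolic subgroup of $G$, and let $v\in G$ be a unipotent
element centralising $\mu$. Then $\beta(vU_\mu)=\beta(v)+\g(\mu,>0)$, because
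$vU_\mu$ and $\beta(v)+\g(\mu,>0)$ consist of the rational points whose limit
under $\mu$ is $v$ and $\beta(v)$, respectively. By Lemma \ref{lem:s}(b), it
follows that $f$ is cuspidal if all the lattices $L^{U_\mu}$ are balanced
with slope $c$.

For (a), take $L=R\otimes N$. Since $\chi_0$ is cuspidal, all $L^{U_\mu}$ are
zero. Let $e$ represent the $G$-orbit singled out in (A). Then
$\rk(e_{\varphi_e}L)$ is a power of $p$, so we may choose
\[
c=\rk(e_{\varphi_e}L)^{-1}\st(e_{\varphi_e}L)\in A .
\]
By (A) and \eqref{eq:W}, Theorem \ref{thm:vanish} applies with $b=104$. Thus
$L$ is balanced with slope $c$. An element $\sigma\in\Gal(K/E)$ maps
$e_{\varphi_e}L$ semilinearly onto $e_{\sigma\varphi_e}L$. Comparing Steinitz
classes and dividing by the rank gives $\sigma c=c$.

For (b), choose an $\CO_E$-lattice $N_+$ affording $\chi_+$, which exists by
\eqref{eq:split}. Then $N_0=N_+^{U_P}$ affords $\chi_0$. Replacing $N_+$ by
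the sublattice generated by $N_0$ does not change $N_0$, so we may assume
that the natural map $\Ind_P^G(N_0)\to N_+$ is surjective. Its kernel $N_-$
affords $\chi_-$. Let $c$ be the slope of $R\otimes N_0$ provided by (a), and
take $L=R\otimes N_+$. Each $L^{U_\mu}$ is zero or conjugate to
$R\otimes N_0$, so $f$ is cuspidal. By (B) and \eqref{eq:W}, Theorem
\ref{thm:vanish} applies with $b=189$. Thus $R\otimes N_+$ is balanced with
slope $c$, and so is $R\otimes N_-$ by Lemma \ref{lem:bal}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E7}]
The character $\chi$ is one of $\chi_0$, $\chi_+$, $\chi_-$. If $p$ is odd,
the degree formulae show that $(p-1)^2$ divides $\chi(1)$.

Suppose that $q$ is a square, so that $E=\Q(i)$. If $p\equiv1\bmod4$ we apply
Proposition \ref{pro:square}. Otherwise $\chi$ can be written over $\Q(i)$ by
\eqref{eq:split}, and hence over the principal ideal domain $\Z[i]$.

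Suppose that $q$ is not a square. By \eqref{eq:split}, $\chi$ can be written
over $E=\Q(\sqrt{-p})\subseteq\Q(\zeta_{4p})$. The fields $\Q(\sqrt{-2})$,
$\Q(\sqrt{-3})$ and $\Q(\zeta_{20})$ have class number one, which settles the
case $p\leq5$. Let $p\geq7$. The Harish-Chandra restriction of $\chi$ to a
maximally split torus is zero, so a Sylow $p$-subgroup has no nonzero fixed
vectors. Both statements now follow from Propositions \ref{pro:balanced} and
\ref{pro:nonsquare}.
\end{proof}

\begin{rem}\label{rem:irred}
For $p\geq7$, the character $\chi_0$ remains irreducible modulo every prime
$\ell\neq p$. Indeed, its Brauer constituents are cuspidal, and by (A) all
but one of them, counted with multiplicity, would satisfy the hypotheses of
Theorem \ref{thm:vanish} with $M=\mathbb C$ and hence have degree zero. For
good $\ell$ this is a case of a theorem of Dudas and Malle \cite{DM}. It
follows that, away from $p$, any two lattices affording $\chi_0$ differ by a
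fractional ideal.
\end{rem}

\section{The remaining unipotent characters}\label{sec:rest}

\begin{lem}\label{lem:quat}
Let $G$ be a finite group and let $\chi\in\Irr(G)$ be rational valued, with
nontrivial local Schur indices exactly at $p$ and $\infty$. Then $\chi$ can
be written over $\Z[\zeta_p]$ if $p$ is odd, and over $\Z[i]$ if $p=2$.
\end{lem}

\begin{proof}
The simple factor of $\Q G$ is $M_t(D)$, where $D$ is the quaternion algebra
ramified at $p$ and $\infty$. If $p=2$, then $\Q(i)$ splits $D$ and we are
done. Otherwise let $K$ be the largest subfield of $\Q(\zeta_p)$ whose degree
is a power of $2$. It is imaginary and totally ramified at $p$, so it splits
$D$. Its class number is odd by \cite[Theorem 10.4]{Wa}.

We may assume that $G$ maps into $\GL_t(\Delta)$ for some maximal order
$\Delta$ of $D$. This is clear for $t=1$ and is Eichler's theorem for $t>1$.
If $Y$ is a $\Delta$-stable $\CO_K$-lattice in $K^2$, then $Y^t$ affords
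$\chi$, and $\st(Y^t)\in t\Cl(K)=2t\Cl(K)$.
\end{proof}

The next proof computes a discriminant as the determinant of a skew element,
a device used for characters by Nebe \cite{Ne}.

\begin{pro}\label{pro:512}
Suppose that $p$ is odd and that $q$ is not a square. Let $G=E_7(q)$, and let
$m$ be $8$ times the product of the odd primes dividing $|G|$. Then the
characters $\phi_{512,11}$ and $\phi_{512,12}$ can be written over
$\Z[\zeta_m]$.
\end{pro}

\begin{proof}
Set $E=\Q(\sqrt p)$ and $K=\Q(\zeta_m)\supseteq E$, and let $\sigma$ generate
$\Gal(E/\Q)$. By genus theory $|\Cl(E)|$ is odd. Let $B$ be a Borel subgroup
of $G$ with unipotent radical $U$, and let $H=e_B\Q Ge_B$. The algebra
$E\otimes H$ is split. Its two irreducible representations of degree $512$
are interchanged by $\sigma$, and also by the automorphism $\dagger$ with
$T_s^\dagger=-qT_s^{-1}$; see \cite[Chapter 9]{GP}. Thus each of our two
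characters is afforded by an $EG$-module $V$, and $V^U=V^B$ has dimension
$512$. Choose a nondegenerate invariant symmetric bilinear form on $V$, with
determinant $\partial\in E^\times/E^{\times2}$. As $\dim V$ is even,
$\partial$ is unchanged by rescaling the form. We claim that
\begin{equation}\label{eq:parity}
v_\fl(\partial)\equiv v_{\sigma\fl}(\partial)\bmod 2
\qquad\text{for all primes $\fl\nmid p$ of $E$.}
\end{equation}

An invertible skew-adjoint operator has the same determinant as the form, up
to a square, because alternating forms have square determinant. A chief
series of $U$ decomposes the orthogonal complement of $V^U$ into orthogonal
summands, each carrying an isometry $x$ of order $p$ without fixed vectors.
The operator $x-x^{-1}$ is skew-adjoint, and its determinant is a unit away
from $p$. So it suffices to prove \eqref{eq:parity} for the determinant of
$V^B$.

Taking adjoints on $V^B$ corresponds to the anti-automorphism
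$T_w\mapsto T_{w^{-1}}$ of $H$, which commutes with $\dagger$. The algebra
$E\otimes H$ maps onto $\End_E(V^B)$, and $\dim V^B$ is even. By Zariski
density there is a skew element $h\in H$ which is invertible on $V^B$. Then
$\sigma(\det(h|V^B))=\det(h^\dagger|V^B)$, and $h^\dagger$ is skew as well.
Hence the determinant of $V^B$ is $\sigma$-invariant modulo squares, which
proves \eqref{eq:parity}.

Let $N$ be an $\CO_EG$-lattice in $V$, with dual lattice $N^\#$. At primes
not dividing $|G|$, the lattice $N^\#$ is a multiple of $N$. Since every
ideal class of $E$ is a square, we can rescale the form and multiply $N$ by
an ideal so that $N^\#=N$ at all these primes. At each prime $\fl$ dividing
$|G|$, replace $N_\fl$ by a $G$-lattice which is maximal subject to
$N_\fl\subseteq N_\fl^\#$. Then $\fl N_\fl^\#\subseteq N_\fl$. Indeed, if the
annihilator of $N_\fl^\#/N_\fl$ were $\fl^k$ with $k\geq2$, then
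$N_\fl+\fl^{k-1}N_\fl^\#$ would be a larger integral lattice. Let $n_\fl$ be
the length of $N_\fl^\#/N_\fl$. Then $n_\fl\equiv v_\fl(\partial)\bmod2$ and
\[
2\st(N)=\sum_\fl n_\fl[\fl].
\]
Here and below we omit the principal prime $(\sqrt p)$ from the sums. By
\eqref{eq:parity} we have $n_\fl=2k_\fl+\varepsilon_\ell$, where
$\varepsilon_\ell\in\{0,1\}$ depends only on the rational prime $\ell$ below
$\fl$. As $|\Cl(E)|$ is odd, we have $\sum_{\fl|\ell}[\fl]=0$, and hence
$\st(N)=\sum_\fl k_\fl[\fl]$.

Each prime $\fl\nmid p$ dividing $|G|$ has even ramification index in $K/E$.
Write $\fl\CO_K=\fL_\fl^2$. The ideal $\prod_{\fl|\ell}\fL_\fl$ is
$\Gal(K/\Q)$-stable and supported above $\ell$. It is therefore a power of
$(1-\zeta_\ell)$, or of $(1-\zeta_8)$ if $\ell=2$, and so it is principal.
Let $L$ be the $\CO_KG$-lattice obtained from $\CO_KN$ by adding
$\fL_\fl N^\#$ locally at each such $\fl$. Then
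\[
\st(L)=\sum_\fl 2k_\fl[\fL_\fl]-\sum_\fl n_\fl[\fL_\fl]
=-\sum_\ell\varepsilon_\ell\sum_{\fl|\ell}[\fL_\fl]=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unip}]
The unipotent characters of $G$ are the pullbacks of those of the adjoint
group, and this bijection preserves character fields. By
\cite{Oh,Lu02,Ge03,Ge04}, a unipotent character $\chi$ of the adjoint group
satisfies at least one of the following.
\begin{enumerate}[(i)]
\item It can be written over its character field, which is one of $\Q$,
$\Q(\zeta_3)$, $\Q(i)$, $\Q(\zeta_5)$.
\item It lies above a nontrivial cuspidal unipotent character of a Levi
subgroup of unitary type, and it satisfies the hypotheses of Lemma
\ref{lem:quat}.
\item It is one of the characters in Theorem \ref{thm:E7}.
\item It is a character $\phi_{512,b}$ of $E_7(q)$ or $\phi_{4096,b}$ of
$E_8(q)$, where $q$ is not a square, and it can be written over its character
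field $\Q(\sqrt p)$.
\item It is one of the characters $E_8[\pm i]$, and $p=5$.
\end{enumerate}
In case (i) the field has class number one and lies in $\Q(\zeta_n)$. In case
(ii) we apply Lemma \ref{lem:quat}, noting that $p$ divides $n$, and that $4$
divides $n$ if $p=2$. In the remaining cases $n$ is divisible by $8$ and by
every prime dividing the order of the adjoint group. Case (iii) follows from
Theorem \ref{thm:E7}. In case (iv) only type $E_7$ is asserted. There we use
Proposition \ref{pro:512} if $p$ is odd, and the fact that $\Q(\sqrt2)$ has
class number one if $p=2$.

In case (v) we do not need to know the Schur index. The character has field
$\Q(i)$, and it has multiplicity $\pm1$ in the Deligne--Lusztig character
$R_T^G(1)$ for a torus of order $\Phi_{20}$. So its local Schur indices are
trivial away from $5$, and they divide $4$ above $5$. Thus $\chi$ can be
written over $\Q(\zeta_{20})$, which has class number one.
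\end{proof}

\end{document}
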